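\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\title{\textsc{Minimax accuracy of the smoothed bootstrap for a change-point in stochastic design regression}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately one can estimate the distribution of the least squares estimator of a change-point in random design regression. The minimax rate in total variation is found, up to constants, for every smoothness $s>0$ of the design density, every number $p>1$ of error moments and every lower bound $\delta\in(0,1]$ on the jump. The smoothed bootstrap of Seijo and Sen attains this rate if the variance is finite or $\delta$ is fixed, and a robustly centered version attains it in all cases. The worst-case error of the $m$ out of $n$ bootstrap is at least of order $n^{-1/3}$, whatever $m$ is. We also prove that the smoothed bootstrap is strongly consistent when the errors have only a first moment, and give a necessary and sufficient condition on the smoother.
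\end{abstract}

\section{Introduction}
The basic model for a regression function with a jump is
\begin{equation}\label{model}
Y=\alpha_0\ind{Z\le\zeta_0}+\beta_0\ind{Z>\zeta_0}+\epsilon ,
\end{equation}
where $\alpha_0\ne\beta_0$, the variables $Z$ and $\epsilon$ are independent and continuous, and $\EE\epsilon=0$. Confidence intervals for $\zeta_0$ are usually based on the law $H_n$ of $n(\hat\zeta_n-\zeta_0)$, with $\hat\zeta_n$ the least squares estimator. The limit of $H_n$ is the law of a maximizer of a compound Poisson process, and it involves the whole error distribution as well as the density of $Z$ at $\zeta_0$; see \cite[Section 14.5.1]{kos}.

Seijo and Sen \cite{ss} proposed to draw $Z$ from a density estimate and $\epsilon$ from the residuals. They proved that this smoothed bootstrap is strongly consistent when $\EE|\epsilon|^3<\infty$, and that the $m$ out of $n$ bootstrap is weakly consistent. The former did much better in their simulations. They also gave evidence that the pairs and residual bootstraps fail, a question pursued by Yu \cite{yu}. Related consistency theorems are available for the Cox model \cite{xsy}, for test inversion in threshold regression \cite{hls}, and for fixed and shrinking changes in a sequence with more than two moments \cite{ck}. Plug-in intervals are considered in \cite{ghh}, and the effect of heavy tails on the limit law in \cite{mbr}. To our knowledge no rate of convergence, and no lower bound, is known for the estimation of $H_n$.

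Our main result settles this question. Let the design density have H\"older smoothness $s$, let the errors have a bounded density and a bounded $p$-th moment, and let $|\beta_0-\alpha_0|\ge\delta$. Then the minimax risk for estimating $H_n$ in total variation is of exact order
\begin{equation}\label{rate}
r_n(\delta):=\min\left\{1,\ n^{-s/(2s+1)}+(n\delta^2)^{-s}+\ell\,n^{-1/q}\delta^{-q/2}\right\},\qquad q:=\max\Big\{2,\frac p{p-1}\Big\},
\end{equation}
where $\ell:=\sqrt{\log(e+n\delta^2)}$ if $p=2$ and $\ell:=1$ otherwise. A smoothed bootstrap attains it without knowledge of $p$ or $\delta$ (Propositions \ref{lower} and \ref{upper}). The three terms are the costs of not knowing the design density, the position of the change-point, and the law of the responses. For a fixed model we reduce the three moments required in \cite{ss} to the single one needed to state (\ref{model}), and we characterize the smoothers that give consistency (Proposition \ref{consistent}).

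The analysis of change-point estimators through a two-sided random walk and its ladder variables goes back to Hinkley \cite{hin}; see also \cite{fjk}. We use Spitzer's identity to bound the sensitivity of the maximizer of such a walk to its step law. The bound applies to discrete laws, such as that of the residuals, and has the right order as the drift tends to zero.

Section \ref{schemes} describes the problem and the schemes, and Section \ref{general} develops the approximation results. Lower bounds are in Section \ref{limits} and upper bounds in Section \ref{optimal}. Section \ref{scope} discusses their scope. The proofs are in the Appendix.

\section{The problem and the bootstrap schemes}\label{schemes}
We observe $n$ independent copies $(Y_i,Z_i)$ of $(Y,Z)$, and write $F$ and $G$ for the laws of $Z$ and $\epsilon$. Laws are identified with their distribution functions. The estimator $(\hat\alpha_n,\hat\beta_n,\hat\zeta_n)$ minimizes $\sum_i(Y_i-\alpha\ind{Z_i\le\zeta}-\beta\ind{Z_i>\zeta})^2$ over $\mathbb R^2\times[a,b]$, with $\zeta$ as small as possible. Let $\hat G_n$ be the empirical law of the residuals; it has mean zero.

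Fix $s>0$, $p>1$, $\kappa\in(0,1)$ and $A\ge1$. For $\delta\in(0,1]$ let $\mathcal P(\delta)$ be the set of models (\ref{model}) such that:
\begin{enumerate}[(I)]
\item $|\beta_0-\alpha_0|\ge\delta$ and $\zeta_0\in[a+\kappa,b-\kappa]$;
\item $F(a)\ge\kappa$, $1-F(b)\ge\kappa$, and on $[a-\kappa,b+\kappa]$ the law $F$ has a density $f\ge\kappa$ whose H\"older norm of order $s$ is at most $A$;
\item $G$ has mean zero, a density $g\le A$, and $\EE|\epsilon|^p\le A$.
\end{enumerate}
The letters $c,C$ denote positive constants that depend only on $a,b,s,p,\kappa,A$ and the kernel below. The threshold in ``for large $n$'' depends on the same quantities, and never on $\delta$. We put
\[
p_0:=p\wedge2,\qquad T:=\delta^{-q},\qquad \omega_n:=\sqrt T\,n^{-1/q}.
\]
Thus $1/p_0+1/q=1$, $T^{p_0-1}=\delta^{-p_0}$ and $\sqrt T\ge1/\delta$. Finally, $\tv(H,H'):=\sup_B|H(B)-H'(B)|$.

\subsection{Bootstrap}
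Let $\hat F_n$ be a continuous estimate of $F$ and let $\check\zeta_n$ be an estimate of $\zeta_0$, called the center. Draw $Z_i^*\sim\hat F_n$ and $\epsilon_i^*\sim\hat G_n$ independently for $i\le n$, and set $Y_i^*=\hat\alpha_n\ind{Z_i^*\le\check\zeta_n}+\hat\beta_n\ind{Z_i^*>\check\zeta_n}+\epsilon_i^*$. Let $\zeta_n^*$ be the least squares estimator for this sample. The bootstrap estimate $\hat H_n$ is the conditional law of $n(\zeta_n^*-\check\zeta_n)$.

\medskip\noindent{\bf Scheme 1 (Smoothed bootstrap of \cite{ss})}: Take $\check\zeta_n=\hat\zeta_n$.

\medskip\noindent{\bf Scheme 2 (Robust center)}: Let $m$ be an integer nearest to $(\hat\alpha_n+\hat\beta_n)/2$. Let $X_1,\dots,X_n$ be the values $\arctan(Y_i-m)$, listed in increasing order of $Z_i$, and let $\bar X$ be their mean. Let $\check k$ maximize $(\hat\beta_n-\hat\alpha_n)\sum_{i\le k}(\bar X-X_i)$ over $1\le k\le n$. Take for $\check\zeta_n$ the point of $[a,b]$ nearest to $Z_{(\check k)}$. This is a cumulative sum estimator with bounded scores, of a familiar type (compare \cite{dum}). Only the center changes; the target is still $H_n$.

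\medskip\noindent{\bf Scheme 3 ($m$ out of $n$ bootstrap)}: Resample $m_n\le n$ pairs, where $m_n\to\infty$, and let $\hat H_n$ be the conditional law of $m_n(\zeta_n^*-\hat\zeta_n)$.

\medskip
For the results on rates we use the following $\hat F_n$. Let $\tilde f_n$ be the kernel density estimator with bandwidth $h=n^{-1/(2s+1)}$ and a $C^1$ kernel supported in $[-1,1]$ whose moments of orders $1,\dots,\lceil s\rceil-1$ vanish. Let $\hat F_n$ have a density that equals $\tilde f_n$ on $[a,b]$ and has the same integral over $(-\infty,a)$. If no such density exists, $\hat F_n$ is arbitrary. For $s\le2$ the kernel can be nonnegative, and one simply samples from $\tilde f_n$.

\section{A uniform approximation result}\label{general}
\subsection{Reduction to a random walk}
Here the design is continuous and the error law is any law with mean zero, so that the results apply to bootstrap samples. Changing the sign of $Y$ if necessary, assume from now on that $\mu:=(\beta_0-\alpha_0)/2>0$.

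Let $N:=\#\{i:Z_i\le\zeta_0\}$ and $\hat K:=\#\{i:Z_i\le\hat\zeta_n\}-N$. Let $e_k$ be the error attached to $Z_{(N+k)}$, and extend these errors to an i.i.d.\ sequence $(e_k)_{k\in\mathbb Z}$, which is independent of the design. Put $Z_{(j)}=-\infty$ for $j<1$ and $Z_{(j)}=\infty$ for $j>n$. Define
\[
W(k):=-\mu k-\sum_{0<i\le k}e_i,\qquad W(-k):=-\mu k+\sum_{-k<i\le0}e_i\qquad(k\ge0).
\]
Let $M_\pm$ be the maximum of $(W(\pm k))_{k\ge0}$ and $K_\pm$ the first time it is attained. Set $K:=K_+$ if $M_+>M_-$ and $K:=-K_-$ otherwise. Then $K$ maximizes $W$, and it is the only maximizer if the errors are continuous. Its {\it margin} is
\[
\rho:=\inf_{k\ne K}\frac{W(K)-W(k)}{|k-K|}.
\]
Let $R$ be the maximum of $n^{-1}|\sum_{i\in J}e_i|$ over intervals $J\subset\{1-N,\dots,n-N\}$, and let $\hat\vartheta:=(\hat\alpha_n+\hat\beta_n-\alpha_0-\beta_0)/2$. Call the sample {\it balanced} if each of the four intervals into which $a,\zeta_0,b$ cut the line contains at least $\tau n$ design points. Unless otherwise stated, $\tau=\kappa^2/8$.

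\begin{lemma}\label{reduce}
For a balanced sample,
\begin{equation}\label{levels}
|\hat\alpha_n-\alpha_0|+|\hat\beta_n-\beta_0|\le2\mu\min\{1-\tau,|\hat K|/(\tau n)\}+2R/\tau .
\end{equation}
If also $R\le\tau^2\mu/2$, then $\hat\beta_n>\hat\alpha_n$, the index $\hat K$ maximizes $W(k)+\hat\vartheta k$ over a set containing all $|k|\le\tau n$, and
\begin{equation}\label{basic}
W(\hat K)+\mu|\hat K|\ge\tau\mu|\hat K|/2 .
\end{equation}
\end{lemma}

\subsection{Stability of the maximizer}
For a step law $P$ with negative mean, define a measure on $\mathbb N\times(0,\infty)$ by $\nu_P(\{k\}\times dx):=k^{-1}P^{*k}(dx)$. Spitzer's identity \cite[Section XVIII.3]{fel} says that $\nu_P$ has finite mass $|\nu_P|$, and that the pair (first time of the maximum, maximum) of the walk is compound Poisson with L\'evy measure $\nu_P$. We compare step laws by the pseudometric
\[
d(P,P'):=\sup_{B\subset\mathbb N,\ x\in\mathbb R}\big|(\nu_P-\nu_{P'})(B\times(x,\infty))\big|,
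\]
and allow random variables in place of their laws. Let $P_\pm$ be the step laws of $(W(\pm k))_{k\ge0}$, and let $P^{(x)}$ be $P$ translated by $x$.

\begin{lemma}\label{stable}
Suppose that all the step laws below have negative means.
\begin{enumerate}[(i)]
\item With $P_t:=(1-t)P+tP'$ and $D(x):=P'(x)-P(x)$,
\[d(P,P')\le\sup_x\int_0^1\sum_{k\ge0}|D*P_t^{*k}(x)|\,dt .\]
\item For two walks with step laws $P_\pm$ and $P'_\pm$, we have $\tv(K,K')\le4\sum_\pm d(P_\pm,P_\pm')$.
\item For $x>0$, we have $\PP(\rho<x)\le5\sum_\pm d(P_\pm^{(x)},P_\pm^{(-x)})$.
\end{enumerate}
\end{lemma}

Now fix $G$ satisfying (III). Let $\psi(x):=\min\{x^2/y_*,|x|\}$ with $y_*:=C_1\delta T$. This function is $2$-Lipschitz. Since $\EE\psi(\epsilon)\le Ay_*^{1-p_0}=AC_1^{1-p_0}\delta$, we can fix $C_1$ so that $\EE\psi(\epsilon)\le\delta/256$. Call a law $G'$ {\it regular} if
\[
\Big|\int x\,dG'\Big|\le\frac\delta{32},\qquad\int\psi\,dG'\le\frac\delta{128},\qquad\|G'-G\|_\infty\le\frac18 .
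\]
The regular laws form a convex set containing $G$.

\begin{lemma}\label{green}
Let $\mu'\ge\delta/4$.
\begin{enumerate}[(i)]
\item If $e$ has a regular law and $P$ is the law of $\pm e-\mu'$, then $U:=\sum_{k\ge0}P^{*k}$ satisfies $U(I)\le C(T+|I|/\delta)$ for every interval $I$, and $U(I)\le C\sqrt T$ if $|I|\le2$.
\item If $V$ is independent of $\epsilon$ and $\EE|V|\le c\delta$, then $\epsilon+V$ has a regular law and $d(\pm\epsilon-\mu',\pm(\epsilon+V)-\mu')\le C\sqrt T\,\EE|V|$.
\end{enumerate}
\end{lemma}

For $e\sim G'$ with mean zero, put
\[
\eta(G'):=\sup_{\mu'\ge\delta/4}\ \max_\pm\ d(\pm e-\mu',\pm\epsilon-\mu').
\]
Let $\mu,\mu'\ge3\delta/8$. Let $K$ belong to $(G,\mu)$, and let $K',\rho'$ belong to $(G',\mu')$. Lemmas \ref{stable} and \ref{green}(ii), with $V$ constant, and the triangle inequality give
\begin{equation}\label{two}
\tv(K,K')\le C\big(\eta(G')+\sqrt T|\mu'-\mu|\big),\qquad \PP(\rho'\le x)\le C\big(\eta(G')+\sqrt Tx\big)\quad(x>0).
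\end{equation}
No smallness of $|\mu'-\mu|$ or $x$ is needed, because the bounds are trivial when these exceed $c\delta$.

\begin{prop}\label{couple}
Consider a model with $\mu\ge3\delta/8$, a mean zero error law $G'$, and a continuous design giving mass at least $2\tau$ to each of the four intervals. Let $r\in\{p_0,2\}$ and $\sigma>0$ satisfy $n\int|x|^rdG'\le(n\sigma)^r$. Outside an event of probability at most $C(\eta(G')+\sqrt T\sigma+e^{-cn})$, the sample is balanced and
\[
\hat\beta_n>\hat\alpha_n,\qquad\hat K=K,\qquad\hat\zeta_n=Z_{(N+K)},\qquad\mu|K|\le n\sigma .
\]
\end{prop}

\subsection{The role of the design}
Let $G$ be continuous, let $\pi(k):=\PP(K=k)$, and let $B_{n,u}$ be a binomial variable independent of $K$. For $0<u<1$ define
\[
\Psi(u):=\PP(K>B_{n,u}),\qquad\Phi(u):=n\EE\pi(1+B_{n-1,u}),\qquad\Phi(-u):=n\EE\pi(-B_{n-1,u}).
\]
Then $\Psi'=-\Phi$ on $(0,1)$ and $\int_{-1}^1\Phi\le1$. Write $\Lambda(t):=F(\zeta_0+t)-F(\zeta_0)$. Counting the design points between $\zeta_0$ and $\zeta_0+t$ shows that $Z_{(N+K)}-\zeta_0$ exceeds $t>0$ with probability $\Psi(\Lambda(t))$. It also shows that this variable has density $f(\zeta_0+t)\Phi(\Lambda(t))$ on any interval where $F$ has a density.

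\begin{lemma}\label{design}
The functions $\Phi(u)$ and $\Phi(-u)$ are nonincreasing on $(0,1)$. Let $f_1,f_2$ be subprobability densities on $[-w,w]$, where $w\le1$, with $f_1\ge\kappa$ and $f_2>0$. Put $\Lambda_j(t):=\int_0^tf_j$. Then
\[
\int_{-w}^w|f_1\Phi(\Lambda_1)-f_2\Phi(\Lambda_2)|\,dt\le2\int_{-w}^w|f_1(t)-f_2(t)|\,\Phi(\kappa t)\,dt .
\]
\end{lemma}

\section{Limits to the accuracy of the bootstrap}\label{limits}
In this section $\kappa$ is small and $A$ is large, in terms of $a,b,s,p$, so that the classes contain the examples used in the proofs.

\begin{prop}\label{lower}
For large $n$, every $\delta\in(0,1]$ and every estimator $\tilde H_n$,
\[
\sup_{\mathcal P(\delta)}\EE\,\tv(\tilde H_n,H_n)\ge c\,r_n(\delta).
\]
With $\ell$ replaced by $1$, the same bound holds for $\EE\|\tilde H_n-H_n\|_\infty$.
\end{prop}

\begin{prop}\label{mofn}
There is a model in $\mathcal P(1)$ in which Scheme 3 satisfies, for every choice of $(m_n)$,
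\[\liminf_{n\to\infty}\PP\big(\|\hat H_n-H_n\|_\infty\ge cn^{-1/3}\big)>0 .\]
\end{prop}

\section{Consistent and optimal bootstrap procedures}\label{optimal}
\subsection{Consistency under a first moment}
Conditions (I)--(III) are not used in this subsection. Let $\cdots<\Gamma_0<0<\Gamma_1<\cdots$ be the points of a unit rate Poisson process independent of $K$, and let $H$ be the law of $\Gamma_K$. Put $\hat\Lambda_n(x):=n[\hat F_n(\hat\zeta_n+x/n)-\hat F_n(\hat\zeta_n)]$.

\begin{prop}\label{consistent}
Let $F$ and $G$ be continuous, with $\EE|\epsilon|<\infty$, $\EE\epsilon=0$ and $0<F(a)<F(\zeta_0)<F(b)<1$. Assume $\|\hat F_n-F\|_\infty\to0$ a.s. Then, for Scheme 1,
\[
\sup_x|H_n(x)-H(n\Lambda(x/n))|\to0,\qquad\sup_x|\hat H_n(x)-H(\hat\Lambda_n(x))|\to0\quad\text{a.s.}
\]
Suppose also that $f(\zeta_0):=F'(\zeta_0)$ exists and is positive. Then $\|\hat H_n-H_n\|_\infty\to0$ a.s.\ (respectively, in probability) if and only if $\hat\Lambda_n(x)\to f(\zeta_0)x$ a.s.\ (respectively, in probability) for each $x$ with $H(f(\zeta_0)x)<1$.
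\end{prop}
The condition holds if $f$ is continuous at $\zeta_0$ and the density estimate converges uniformly near $\zeta_0$, which is the situation of \cite[Proposition 5.2]{ss}.

\subsection{The optimal rate}
In the next two lemmas the model is in $\mathcal P(\delta)$ and $\omega_n\le1$. Put $\hat\mu:=(\hat\beta_n-\hat\alpha_n)/2$ and $\hat\sigma:=n^{-1/q}(1+\int|x|^{p_0}d\hat G_n)^{1/p_0}$.

\begin{lemma}\label{resid}
There is an event $\mathcal E$ with $\PP(\mathcal E^c)\le C\omega_n$ on which $|\hat\alpha_n-\alpha_0|+|\hat\beta_n-\beta_0|\le\delta/4$ and the conclusions of Proposition \ref{couple} hold with $\sigma=Cn^{-1/q}$. It satisfies
\[
\EE\big[\eta(\hat G_n)+\sqrt T(|\hat\mu-\mu|+\hat\sigma);\,\mathcal E\big]\le C\ell\omega_n .
\]
\end{lemma}

\begin{lemma}\label{center}
Let $(S,\theta)=(T,p_0-1)$ for Scheme 1 and $(S,\theta)=(\delta^{-2},1)$ for Scheme 2. Then $\PP(|\check\zeta_n-\zeta_0|>x,\ \mathcal E)\le C(S/(nx))^\theta$ for all $x>0$.
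\end{lemma}

\begin{prop}\label{upper}
For large $n$ and every $\delta\in(0,1]$, Scheme 2 satisfies
\[
\sup_{\mathcal P(\delta)}\EE\,\tv(\hat H_n,H_n)\le C\,r_n(\delta).
\]
Scheme 1 satisfies the same bound if $p\ge2$ or $s\ge(p-1)/2$. In all cases it satisfies the bound $C[r_n(\delta)+(n\delta^q)^{-s}]$.
\end{prop}

Propositions \ref{lower} and \ref{upper} together give the following.

\begin{cor}
Let $\kappa$ and $A$ be as in Section \ref{limits}.
\begin{enumerate}[(i)]
\item The minimax risk in total variation is of order $r_n(\delta)$, uniformly in $\delta\in(0,1]$.
\item For fixed $\delta$ it is of order $n^{-\min\{s/(2s+1),\,1-1/p\}}$, and Scheme 1 attains it.
\item It tends to zero along $\mathcal P(\delta_n)$ if and only if $n\delta_n^{q^2/2}\to\infty$.
\end{enumerate}
\end{cor}

\section{Scope of the results}\label{scope}
With $s=2$, finite variance and a fixed jump, the smoothed bootstrap has error $O(n^{-2/5})$. By Proposition \ref{mofn} no $m$ out of $n$ bootstrap can guarantee this, which agrees with the simulations in \cite{ss}.

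When $p<2$, locating the change-point is easier than estimating $H_n$. By (\ref{basic}) and the inequalities (M1) and (M2) below, $\hat\zeta_n$ is uniformly consistent once $n\delta^q\to\infty$. Its law can be estimated uniformly only under the stronger condition $n\delta^{q^2/2}\to\infty$.

All our statements concern the change-point and not the two levels, and the bandwidth depends on $s$. For $p=2$ we have shown that the factor $\ell$ is needed in total variation. We do not know whether it is needed in the Kolmogorov distance.

\appendix
\section{Appendix}
\subsection{Some useful inequalities}
Let $\xi_i$ be i.i.d., with partial sums $S_k$, and let $1<r\le2$.
\begin{itemize}
\item[(M1)] If $\EE\xi=0$, then $\EE\max_{k\le m}|S_k|^r\le C_rm\EE|\xi|^r$.
\item[(M2)] If $\EE\xi=0$, then $\PP(\sup_{k\ge m}|S_k|/k\ge x)\le2\EE|\xi|^rx^{-r}m^{1-r}$ for all real $m>0$.
\item[(M3)] If $\xi\ge0$, then $\PP(\sup_{k\ge1}S_k/k>x)\le\EE\xi/x$.
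\item[(M4)] For a VC-subgraph class of functions $\phi$ with envelope $\bar\phi$,
\[
\EE\max_{j\le n}\sup_\phi\Big|\frac1n\sum_{i\le j}(\phi(\xi_i)-\EE\phi(\xi))\Big|\le C\min\Big\{\EE\bar\phi(\xi),\sqrt{\EE\bar\phi(\xi)^2/n}\Big\},
\]
where $C$ depends only on the VC index.
\end{itemize}
The first three follow from the von Bahr--Esseen inequality and from Doob's inequalities for $S_k$ and for the reversed martingale $S_k/k$. The fourth is \cite[Theorem 2.14.1]{vw} combined with Doob's inequality.

We use the norm $\|D\|_\star:=\int\sup_{|y-x|<1}|D(y)|\,dx$, familiar from the key renewal theorem. It is translation invariant. By Fubini's theorem, for any measure $U$,
\begin{equation}\label{amalgam}
\||D|*U\|_\infty\le\|D\|_\star\sup_{|I|=2}U(I).
\end{equation}
We write $\bar G(x):=\PP(|\epsilon|>x)$.

\subsection{Proof of Lemma \ref{reduce}}
The estimates $\hat\alpha_n,\hat\beta_n$ are the means of two groups, each of size at least $\tau n$. The errors contribute at most $R/\tau$ to each mean. One group contains $|\hat K|$ observations from the wrong regime and at least $\tau n$ from the right one. This gives (\ref{levels}).

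If $R\le\tau^2\mu/2$, the right side of (\ref{levels}) is at most $(2-\tau)\mu$. Hence $\hat\beta_n>\hat\alpha_n$ and $|\hat\vartheta|\le(1-\tau/2)\mu$. With the levels held at $\hat\alpha_n,\hat\beta_n$, moving a response $Y$ to the left group changes the sum of squares by $(\hat\beta_n-\hat\alpha_n)(2Y-\hat\alpha_n-\hat\beta_n)$. So the sum of squares for the split after $Z_{(N+k)}$ is a constant minus $2(\hat\beta_n-\hat\alpha_n)(W(k)+\hat\vartheta k)$. Comparing $\hat K$ with $0$ gives (\ref{basic}). The proof of (\ref{basic}) is also valid when design points are tied. \done

\subsection{Proof of Lemma \ref{stable}}
(i) We have $\frac{d}{dt}P_t^{*k}((x,\infty))=-k\,D*P_t^{*(k-1)}(x)$. Divide by $k$, integrate over $t$ and sum over $k$.

(ii) Let $\Pi_t$ be the compound Poisson law with L\'evy measure $(1-t)\nu_P+t\nu_{P'}$. Then
\[
\tfrac d{dt}\Pi_t=\Pi_t*(\nu_{P'}-\nu_P)-(|\nu_{P'}|-|\nu_P|)\Pi_t .
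\]
The sets $B\times(x,\infty)$ with $B\subset\mathbb Z$ form a translation invariant class. So $|\Pi_1-\Pi_0|\le2d(P,P')$ on these sets, and by a limit also on the sets $B\times[x,\infty)$. Given one half of the walk, the event $\{K\in B\}$ is a disjoint union of one such set and, possibly, the complement of another. Replace the two halves one at a time.

(iii) Let $K(t),K_\pm(t)$ belong to the walk $W(k)+tk$. If $K(-x)=K(x)$, then $\rho\ge x$. The event $K_+(t)=k$ says that $k$ is zero or a strict ascending ladder epoch, and that the walk never exceeds its value at $k$ afterwards. The second requirement is independent of the first and has probability $\exp(-|\nu_{P_+^{(t)}}|)$. A ladder epoch for $t=-x$ is also one for $t=x$. Summing over $k$ gives
\[
\PP(K_+(x)=K_+(-x))=\exp\big(|\nu_{P_+^{(-x)}}|-|\nu_{P_+^{(x)}}|\big)\ge1-d(P_+^{(x)},P_+^{(-x)}).
\]
The same holds for $K_-$. If neither $K_+$ nor $K_-$ changes but $K$ does, then $K$ changes sides. The events $\{K(t)>0\}$ increase with $t$. So a change of sides has probability $\PP(K(x)>0)-\PP(K(-x)>0)$, which is bounded by (ii). \done

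\subsection{Proof of Lemma \ref{green}}
(i) Write $e=e'+e''$ with $e'=e\ind{|e|\le y_*}$. Then $\EE|e''|\le\delta/128$, $|\EE e'|\le\delta/16$ and $\EE e'^2\le C\delta^2T$. Apply (M3) to $|e''|$ and (M2) to $e'-\EE e'$, both at level $\delta/32$. With probability at least $1/2$, the walk with step law $P$ then satisfies $S_k\le-k\delta/8$ for all $k\ge CT$.

Let $u(l):=\sup_{|I|\le l}U(I)$, which is finite by transience, and let $m:=\lceil CT+9l/\delta\rceil$. After its first visit to $I$, the walk returns to $I$ at least $m$ steps later with probability at most $1/2$. The strong Markov property gives
\[
u(l)\le\sum_{k<m}\PP(|S_k|\le l)+\tfrac12u(l).
\]
Hence $u(l)\le2m$. A regular law gives mass at most $1/2$ to any interval of length $1/(4A)$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{pet} therefore yields $\PP(|S_k|\le2)\le C(k+1)^{-1/2}$, and so $u(2)\le C\sqrt T$.

(ii) The difference $D$ of the two distribution functions satisfies $\|D\|_1\le\EE|V|$ and $\|D\|_\infty\le A\EE|V|$. Regularity follows, since $\psi$ is Lipschitz. In Lemma \ref{stable}(i), the terms $k=0,1$ contribute at most $2\|D\|_\infty$. The density of $P_t^{*2}$ is a mixture of translates of $g*g$, or of its reflection. Since $g*g(x)\le2A\bar G(|x|/2)$, this density has $\|\cdot\|_\star\le C$. By (\ref{amalgam}) and (i), the measure $\sum_{k\ge2}P_t^{*k}$ has a density bounded by $C\sqrt T$. So the remaining terms contribute at most $C\sqrt T\|D\|_1$. \done

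\subsection{Proof of Proposition \ref{couple}}
The sample is balanced except with probability $Ce^{-cn}$; condition on such a design. Put $L:=n\sigma/\mu$. Since $L/n\le C\sqrt T\sigma$, we may assume $L\le\tau n$.

Call $e_i$ inner if it enters the definition of $W(k)$ for some $|k|<L$. There are at most $2L$ inner errors. Define $R_{\rm in}$ like $R$ with all other errors set to zero, and $R_{\rm out}$ with the inner errors set to zero. By (M1), $\EE R+\EE R_{\rm out}\le C\sigma$. By (M1) and (M2), each of the following fails with probability at most $CL/n$:
\[
R\le\tau^2\mu/2;\qquad R_{\rm in}\le\sigma;\qquad\big|W(k)+\mu|k|\big|<\tau\mu|k|/2\ \text{ for all }|k|\ge L .
\]
Suppose all three hold. Then $|K|<L$, and $|\hat K|<L$ by (\ref{basic}). In particular $\hat\zeta_n=Z_{(N+\hat K)}$. By (\ref{levels}), $|\hat\vartheta|\le(2\sigma+R_{\rm out})/\tau$.

Let $\rho_L$ be the margin of $W$ restricted to $|k|<L$, taken to be infinite if $L\le1$. By Lemma \ref{reduce}, $\hat K=K$ as soon as $\rho_L>(2\sigma+R_{\rm out})/\tau$. We have $\rho_L\ge\rho$ on $\{|K|<L\}$, so (\ref{two}) gives
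\[\PP(\rho_L\le x)\le C(\eta(G')+\sqrt Tx+L/n).\]
Finally, $\rho_L$ is independent of $R_{\rm out}$. We may therefore put $x=(2\sigma+R_{\rm out})/\tau$ and take expectations. \done

\subsection{Proof of Lemma \ref{design}}
Almost surely, $K=k$ if and only if $W(k+j)<W(k)$ for all $j\ne0$. The process $W(k+j)-W(k)$ is $-\mu(|k+j|-|k|)$ plus a process whose law does not depend on $k$. For $k\ge0$, the quantity $|k+j|-|k|=\max\{j,-j-2k\}$ is nonincreasing in $k$. Hence $\pi(k)$ is nonincreasing for $k\ge0$, and likewise $\pi(-k)$. The first claim follows because $B_{n-1,u}$ increases stochastically with $u$.

On $(0,1)$, therefore, $\Phi$ is a mixture of the functions $\ind{u<v}$. It suffices to prove the inequality on $(0,w)$ for these, since the other side is symmetric. Let $t_v:=\sup\{t\le w:\Lambda_1(t)\vee\Lambda_2(t)<v\}$, so that $t_v\le v/\kappa$. The integral over $(0,t_v)$ is $\int_0^{t_v}|f_1-f_2|$. If $t_v<w$, one of the functions $f_j\ind{\Lambda_j<v}$ vanishes beyond $t_v$. The other has remaining mass at most $|\Lambda_1(t_v)-\Lambda_2(t_v)|\le\int_0^{t_v}|f_1-f_2|$. \done

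\subsection{Proof of Proposition \ref{lower}}
We use Le Cam's and Assouad's methods \cite[Chapter 2]{tsy}. Call two models {\it close} if the laws $Q,Q'$ of their samples satisfy $\int dQ\wedge dQ'\ge c$. A bounded Kullback--Leibler divergence suffices. If a real parameter differs by $\Delta$ between two close models, the two mean absolute errors of any estimator add up to at least $c\Delta$.

Unless stated otherwise, the design is uniform on $[a-1,b+1]$, with density $f_0$, and $\zeta_0=(a+b)/2$. Then $1-H_n(nu/f_0)$ equals $\Psi(u)$ up to the error in Proposition \ref{couple}, in which $\eta=0$. If the error variance is at most $3$ and $\mu\ge\delta/2$, we may apply that proposition with $p=2$, and the error is at most $C/(\delta\sqrt n)$. For such errors (M2) gives $\PP(K\ge k)\le C/(k\mu^2)$. Since $\EE(1+B_{n,u})^{-1}\le1/(nu)$, it follows that
\begin{equation}\label{psiup}
\Psi(u)\le C/(nu\mu^2).
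\end{equation}

Let $\gamma$ denote a standard normal variable. For errors $\gamma$ and $\mu\le1/2$,
\begin{equation}\label{psilow}
\Psi(u_\mu)\ge c,\qquad u_\mu:=1/(2n\mu^2).
\end{equation}
To see this, let $k=\lceil\mu^{-2}\rceil$. For a suitable $C$, the events $M_-\le1/\mu$, $\max_{0\le j\le k}|W(j)|\le C/\mu$ and $W(2k)-W(k)>(2C+1)/\mu$ are independent and each has probability at least $c$. Together they force $K>k$. Also $\PP(B_{n,u_\mu}\le k)\ge1/2$.

\medskip\noindent{\bf Step 1: the bound $1/(\delta\sqrt n)$.}
Suppose $n\delta^2\ge C_2$, a large constant. Take Gaussian errors, $\alpha_0=0$, and half-jumps $\mu_j=\delta/2+j/\sqrt n$ for $0\le j\le J:=\lceil C_3\delta\sqrt n\rceil$. Consecutive models are close. For large $C_3$ and $C_2$, (\ref{psiup}) and (\ref{psilow}) show that $H_n(nu_{\mu_0}/f_0)$ changes by at least $c$ between $j=0$ and $j=J$. It therefore changes by at least $c/J$ for some consecutive pair, and the risk is at least $c/(\delta\sqrt n)$.

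The classes grow as $\delta$ decreases, so the risk is at least $c$ when $n\delta^2\le C_2$. From now on $n\delta^2\ge C_2$.

\medskip\noindent{\bf Step 2: the two design terms.}
Keep Gaussian errors. By (\ref{psiup}) and (\ref{psilow}), $\Psi(u_\mu)-\Psi(Cu_\mu)\ge c$. Since $\Phi$ is monotone, $\Phi\ge c/u_\mu$ on $(0,u_\mu]$. Thus
\begin{equation}\label{slope}
\Psi(u_\mu/2)-\Psi((1+v)u_\mu/2)\ge cv\qquad(0\le v\le1).
\end{equation}
Let $\phi$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[0,1]$, with integral zero. For small $w$ let $f_w(z):=f_0[1+cw^s\phi((z-\zeta_0)/w)]$ on $[a-1,b+1]$. This density satisfies (II). We evaluate $H_n$ at $nu_\mu/(2f_0)$.

First take $\mu=1/2$ and $w=n^{-1/(2s+1)}$. The designs $f_0$ and $f_w$ give close models. By (\ref{slope}), the two values of $H_n$ differ by at least $cw^s-Cn^{-1/2}\ge cw^s/2$.

Next take $\mu=\delta/2$ and $w=u_\mu/(2f_0)$. Keep the design $f_w$ and compare the change-points $\zeta_0$ and $\zeta_0+2w$. The divergence is at most $Cnw\delta^2\le C$. By (\ref{slope}), the two values of $H_n$ differ by at least $cw^s-C/(\delta\sqrt n)$. Together with Step 1, this bounds the risk below by $c(n\delta^2)^{-s}$. The proof is complete for $p>2$.

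\medskip\noindent{\bf Step 3: the effect of rare outliers.}
Let $G$ be continuous with mean zero and variance at most $3$, and let $\mu\le1$. Add $y\xi$ to each error, where $\xi$ is the difference of two independent Poisson$(\theta)$ variables. Primes refer to the new errors. Put $k:=y/\mu$ and $\chi:=\Psi(k/(16n))-\Psi(2k/n)$. We claim that, for suitable absolute constants,
\begin{equation}\label{outlier}
\chi'-\chi\ge c\,\theta k\qquad\text{if }k\mu^2\ge C_0,\quad\theta k\le c_0,\quad k\le n/4 .
\end{equation}
We have $\chi=\PP(E)$ with $E:=\{B_1<K\le B_2\}$, where $B_1\le B_2$ are design counts with means $k/16$ and $2k$. Write $W'=W+X$. By (M3), the bound $|X(j)|\le\mu|j|/4$ holds for all $j$ except with probability $16\theta k$. This remains true if some of the outliers are deleted.

Let $L:=\max\{|j|:W(j)\ge-\mu|j|/2\}$. Kingman's inequality \cite{kin} says that a walk with drift $-v$ and step variance $\varsigma^2$ has expected maximum at most $\varsigma^2/(2v)$. Applied to $W(j)+3\mu|j|/4$, it gives $\EE L\le C/\mu^2$. If the above bound on $X$ holds and $X$ vanishes on $[-L,L]$, then $K'=K$. Hence, by (\ref{psiup}),
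\[
\PP(E\setminus E')\le16\theta k\PP(E)+4\theta\EE L\le C\theta k/C_0 .
\]

For large $C_0$, (M1), (M2) and Chebyshev's inequality show that, with probability at least $1/2$,
\[
\big|W(j)+\mu|j|\big|\le\mu(|j|\vee k)/64\ \text{ for all }j,\qquad k/32\le B_1<k/8,\qquad B_2\ge k .
\]
In that case $K\le k/64$, so $E$ fails. Independently, with probability at least $c\theta k$, the following holds. On $[-k,k]$ the walk $X$ has exactly one jump, of size $+y$, at some $j_0\in[k/8,k/4]$; and its other jumps contribute at most $\mu|j|/4$ to each $|X(j)|$. Then $W'(j_0)>y/2$, whereas $W'(j)<y/2$ for $j<j_0$ and for $j>k$. So $E'$ occurs. Thus $\PP(E'\setminus E)\ge c\theta k$, and (\ref{outlier}) follows for large $C_0$.

\medskip\noindent{\bf Step 4: $p=2$.}
Let $\mu=\delta/2$, $y_i=C_032^i/\mu$ and $k_i=y_i/\mu$. Let $m$ be the largest integer with $\mu y_m\le(n\mu^2)^{1/4}$, so that $m$ is of order $\ell^2$. By Step 1 we may assume that $m$ is large. Put $\lambda_i=1/(2my_i^2)$ and $\theta_i=\sqrt{\lambda_i/n}\le\lambda_i$.

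For $\mathbf z\in\{0,1\}^m$ take the errors $\gamma+\sum_{i=1}^my_i\xi_i$, where $\xi_i$ is a difference of Poisson$(\lambda_i+z_i\theta_i)$ variables and all terms are independent. Their variance is at most $3$. Flipping $z_i$ gives a close model, because the divergence is at most $2n\theta_i^2/\lambda_i=2$. By (\ref{outlier}), it changes $\chi_i:=\Psi(k_i/(16n))-\Psi(2k_i/n)$ by at least $c\theta_ik_i\ge c/(\delta\sqrt{mn})$.

The intervals $I_i:=(k_i/(16f_0),2k_i/f_0]$ are disjoint, so $\sum_i|H_n(I_i)-\chi_i|\le C/(\delta\sqrt n)$. Apply the two-point bound to each $i$ and average over $\mathbf z$. This gives
\[
2\max_{\mathbf z}\EE\,\tv(\tilde H_n,H_n)\ge2^{-m}\sum_{\mathbf z}\sum_i\EE|\tilde H_n(I_i)-\chi_i|-\frac C{\delta\sqrt n}\ge\frac{c\sqrt m-C}{\delta\sqrt n}.
\]

\medskip\noindent{\bf Step 5: $p<2$.}
We use the contamination that is standard for heavy-tailed means (see \cite{dllo}). Let $m$ be a large constant, and put $\theta=m/n$, $y=\theta^{-1/p}$ and $t=\theta y=(m/n)^{1/q}$.

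First apply (\ref{outlier}) to Gaussian errors with $\mu=1/2$. Both models lie in $\mathcal P(1)$. They are close, because with probability $e^{-2m}$ no outlier occurs. Proposition \ref{couple} with $r=2$ has error at most $C(n^{-1/2}+t/\sqrt m)$. So the risk is at least $ct$. This suffices when $\delta\ge\delta_*$, for any fixed $\delta_*>0$.

Now let $\delta<\delta_*$, with $\delta_*$ small. Increasing $\delta$ if necessary, we may assume $t\sqrt T\le1$; in particular $T=o(n)$. Put $\mu=\delta/2$ and $y_0=\mu T$, so that $y_0\le T^{1/p}\le y$. Let $J=\lceil C_4/(t\sqrt T)\rceil$. Since $\delta\sqrt T\to\infty$ as $\delta\to0$, we have $Jt\le\mu/2$. For $0\le j\le J$ let $G_j$ be the law of
\[
\gamma+y_0B-(\mu-jt),\qquad B\sim\text{Bernoulli}((\mu-jt)/y_0).
\]
Let $G_j'$ be obtained by adding $t-yB'$, with $B'\sim\text{Bernoulli}(\theta)$. All these laws satisfy (III). If both levels are lowered by $t$ under $G_j'$, the models with $G_j$ and $G_j'$ differ only through $B'$, and they are close.

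Let $\Psi_j$ be the value of $\Psi(T/n)$ under $G_j$. The right steps of $W$ are $-jt-\gamma-y_0B$. Applying (M2) to the Gaussian part, as for (\ref{psiup}), gives $\Psi_J\le C/(T(Jt)^2)\le C/C_4^2$.

For $j=0$ the left steps are $(\gamma-\mu/2)+(y_0B-3\mu/2)$. The exponential martingale bound and (M3) give $\PP(M_-\le\sqrt T)\ge(1-e^{-\mu\sqrt T})/3\ge c$. On the right, with probability at least $c$, the first $\lceil3T\rceil$ values of $B$ vanish and $W(\lceil3T\rceil)>\sqrt T+\max_{0\le k\le2T}W(k)$. Hence $\PP(K>2T)\ge c$ and $\Psi_0\ge c$. For large $C_4$ there is therefore a $j<J$ with
\[
\Psi_j-\Psi_{j+1}\ge c/J\ge ct\sqrt T .
\]

We next compare $G_j'$ with $G_{j+1}$. Their constant terms agree. So $D:=G_j'-G_{j+1}$ satisfies
\[
|D(x)|\le\frac ty\,Q((x,x+y])+\frac t{y_0}\,Q'((x-y_0,x])
\]
for some probability measures $Q,Q'$. Mixtures of the two laws satisfy (III), so Lemma \ref{green}(i) applies to their renewal measures $U$. It gives $\||D|*U\|_\infty\le Ct(T/y_0+1/\delta)\le Ct/\delta$, and the same bound for the reflected laws. By Lemma \ref{stable}, the two laws of $K$ are within $Ct/\delta$ in total variation.

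Finally, $G_j$ and $G_j'$ have variance at most $1+T^{2/p-1}+\theta y^2=(1+o(1))nt^2/m$. The error in Proposition \ref{couple} with $r=2$ is thus at most $Ct\sqrt{T/m}$. So the values of $H_n(T/f_0)$ under $G_j$ and $G_j'$ differ by at least
\[
t\sqrt T\Big(c-\frac C{\delta\sqrt T}-\frac C{\sqrt m}\Big).
\]
For small $\delta_*$ and large $m$ this is at least $c\,\omega_n$.

Only Step 4 used more than one interval at a time, which proves the statement about the Kolmogorov distance. \done

\subsection{Proof of Proposition \ref{mofn}}
Take the uniform design above, errors uniform on $[-1,1]$, and $\mu>8/\tau^2$. By (\ref{basic}), $\hat K=0$ for every sample or resample that is balanced with constant $\tau/2$. The estimator is then the last design point not exceeding $\zeta_0$. Hence
\[H_n(-1/f_0)\ge(1-1/n)^n-Ce^{-cn}\ge e^{-1}-C/n .\]

Write $m=m_n$. Let $X$ be the number of design points in $(\zeta_0-1/(mf_0),\zeta_0]$, a binomial$(n,1/m)$ variable. For balanced data $\hat\zeta_n\le\zeta_0$, so $\hat H_n(-1/f_0)\le(1-X/n)^m+Ce^{-cm}$. Normal or Poisson approximation along subsequences shows that $X\ge n/m+\sqrt{n/m}$ with probability bounded away from zero. On that event,
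\[(1-X/n)^m\le\exp\big(-1-\sqrt{m/n}-1/(2m)\big).\]
The error is then at least $c(\sqrt{m/n}+1/m)\ge cn^{-1/3}$ for all large $n$. \done

\subsection{Proof of Proposition \ref{consistent}}
Consider first a deterministic sequence of models with half-jumps $\mu_n\to\mu$ and mean zero error laws $G_n$ such that $\|G_n-G\|_1\to0$. Let their change-points be $\zeta_n$. Let their designs $F_n$ be continuous, with the four masses at least $2\tau$ for some $\tau>0$.

Couple the errors so that $\EE|e_{n,i}-e_i|\to0$. By (M3), $\sup_{k\ne0}|W_n(k)-W(k)|/|k|\to0$ in probability. With the strong law, the coupling also gives $R\to0$ in probability. Then (\ref{basic}) gives $\hat K=O_{\PP}(1)$, and (\ref{levels}) gives $\hat\vartheta\to0$ in probability. Since $W$ has a unique maximizer, Lemma \ref{reduce} yields $\PP(\hat K=K)\to1$.

For fixed $k$, the variable $n[F_n(Z_{(N+k)})-F_n(\zeta_n)]$ converges in law to $\Gamma_k$. So $n[F_n(\hat\zeta_n)-F_n(\zeta_n)]$ converges in law to $H$. The distribution functions converge uniformly, as $H$ is continuous. For each $z$, the events $Z_{(j)}\le z$ and $F_n(Z_{(j)})\le F_n(z)$ agree almost surely. Taking a constant sequence of models proves the statement about $H_n$.

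For the data, $R\to0$ a.s., because the functions $\epsilon\ind{Z\in I}$, with $I$ an interval, form a Glivenko--Cantelli class. By (\ref{basic}), eventually $|\hat K|/n\le2R/(\tau\mu)$. Hence $\hat\alpha_n\to\alpha_0$, $\hat\beta_n\to\beta_0$ and $\hat F_n(\hat\zeta_n)\to F(\zeta_0)$ a.s. The mean absolute difference between residuals and errors is at most
\begin{equation}\label{fit}
|\hat\alpha_n-\alpha_0|+|\hat\beta_n-\beta_0|+2\mu|\hat K|/n .
\end{equation}
The empirical distribution function of the errors converges to $G$ in $L^1$ a.s., so $\|\hat G_n-G\|_1\to0$ a.s. The first part of the proof thus applies to almost every sequence of bootstrap models.

Since $\PP(K=0)>0$, the function $H$ is strictly increasing on $(-\infty,0]$. On $[0,\infty)$ it is either strictly increasing or identically one. As $\hat\Lambda_n(x)\ge0$ for $x\ge0$, the equivalence follows. \done

\subsection{Proof of Lemma \ref{resid}}
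Start with the event of Proposition \ref{couple}. The residuals are $e_i+v_i$, where $v_i$ is constant on each of at most three intervals of indices. Let $\bar v$ be the mean of the $|v_i|$. Let $G_v$ be the convolution of $G$ with the empirical law of the $v_i$. By (\ref{levels}) and (\ref{fit}),
\[
\bar v+|\hat\alpha_n-\alpha_0|+|\hat\beta_n-\beta_0|\le C(R+n^{-1/q}),
\]
and $\EE R\le Cn^{-1/q}$ by (M1). The function $\hat G_n-G_v$ is a signed sum of at most six translates of the functions
\[
D_j(x):=\frac1n\sum_{i=1}^j\big(\ind{e_{i-N}\le x}-G(x)\big),\qquad j\le n .
\]
Define $\mathcal E$ by requiring in addition that $R+n^{-1/q}$, $\max_j\|D_j\|_\infty$ and $|\int\psi\,dD_n|$ be at most $c\delta$. Each of these has expectation at most $Cn^{-1/q}$, so $\PP(\mathcal E^c)\le C\omega_n$. On $\mathcal E$ the levels are as claimed, and both $\hat G_n$ and $G_v$ are regular.

On $\mathcal E$ we have $|v_i|\le1+2\mu\ind{K\ne0}$. Also $\PP(K\ne0)\le C\mu^{-p_0}$ by (M2). Hence $\EE[\hat\sigma;\mathcal E]\le Cn^{-1/q}$.

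It remains to bound $\eta(\hat G_n)$. We treat the sign $+$; for the other sign, negate all errors and residuals. By Lemma \ref{green}(ii), passing from $G$ to $G_v$ costs at most $C\sqrt T\bar v$. Let $P_t$ be $(1-t)G_v+t\hat G_n$ translated by $-\mu'$, and put
\[
\Sigma(D):=\sup_{\mu'\ge\delta/4}\ \sup_x\int_0^1\sum_{k\ge0}|D*P_t^{*k}(x)|\,dt .
\]
By Lemma \ref{stable}(i), passing from $G_v$ to $\hat G_n$ costs at most $6\max_j\Sigma(D_j)$. By (\ref{amalgam}) and Lemma \ref{green}(i), $\Sigma(D)\le C\sqrt T\|D\|_\star$ on $\mathcal E$. By (M4),
\begin{equation}\label{local}
\EE\max_j\sup_{|y-x|<1}|D_j(y)|\le C\min\Big\{\bar G(|x|-1),\sqrt{\bar G(|x|-1)/n}\Big\}.
\end{equation}
Suppose $p\ne2$. Use $\bar G(x)\le Ax^{-p}$ and split the integral of (\ref{local}) at $|x|=n^{1/p}$. This gives $\EE\max_j\|D_j\|_\star\le Cn^{-1/q}$, which proves the lemma.

\medskip\noindent{\bf The case $p=2$.}
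Here we use cancellation in $D_j$ on $[-1/\delta,1/\delta]$. The function $u\mapsto\int g(x)g(x+u)\,dx$ is a symmetric density, bounded by $A$, with variance at most $2A$. So it is at least $c$ at some $\iota\in[c,C]$, and then $\int g(x)\wedge g(x+\iota)\,dx\ge c/A$. Thus $G$ has a mixture component, of weight bounded below, that is the law of $X+\iota B$ with $B$ an independent fair coin.

It follows that $P_t^{*k}$ is a mixture of translates of the laws of $\iota B_{J,1/2}$, where $J$ is binomial$(k,c(1-t))$. The law of $B_{j,1/2}$ is within $C(j+1)^{-1/2}$ of its unit translate in total variation. By Jensen's inequality, the distance $d_k$ between $P_t^{*k}$ and its translate by $\iota$ satisfies
\[
d_k\le C[(k+1)(1-t)]^{-1/2}.
\]

Write $\Delta\phi(x):=[\phi(x)-\phi(x-\iota)]/\iota$. Let $\phi$ vanish outside $[-2/\delta,2/\delta]$, and let $m=\lceil T\rceil$. For $k\ge m$, let $\Delta$ act on the factor $P_t^{*m}$ of $P_t^{*k}$. Intervals of length $4/\delta$ have renewal measure at most $CT$ by Lemma \ref{green}(i). So
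\[
\sum_{k\ge0}|\Delta\phi*P_t^{*k}(x)|\le C\|\phi\|_\infty\Big(\sum_{k<m}d_k+Td_m\Big),
\]
and hence $\Sigma(\Delta\phi)\le C\sqrt T\|\phi\|_\infty$.

Let $\chi$ be $1$ on $[-1/\delta,1/\delta]$, zero outside $[-2/\delta,2/\delta]$, and linear in between. With $I_j(x):=\int_0^xD_j$,
\[
D_j=\Delta(\chi I_j)-I_j(\cdot-\iota)\Delta\chi+\chi(D_j-\Delta I_j)+(1-\chi)D_j .
\]
Since $\|\Delta\chi\|_\star\le C$, we obtain
\[
\Sigma(D_j)\le C\sqrt T\big(\|I_j\|_\infty+\|D_j-\Delta I_j\|_\star+\|(1-\chi)D_j\|_\star\big).
\]
We bound the expected maximum over $j$ of each term. For the first, apply (M4) to the functions $y\mapsto(x-y)_+-x_+-(-y)_+$, which have envelope $2|y|$. This gives $Cn^{-1/2}$. For the second, apply (M4) to the subintervals of $[x-C,x+C]$. This gives
\[Cn^{-1/2}\int G([x-C,x+C])^{1/2}dx\le Cn^{-1/2},\]
by the Cauchy--Schwarz inequality with weight $1+x^2$. For the third, (\ref{local}) gives
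\[
Cn^{-1/2}+Cn^{-1/2}\int_{1/\delta}^{\sqrt n}\bar G(x)^{1/2}dx+C\int_{\sqrt n}^\infty\bar G(x)\,dx\le C\ell n^{-1/2},
\]
by the Cauchy--Schwarz inequality and $\int_0^\infty x\bar G(x)\,dx\le A$. \done

\subsection{Proof of Lemma \ref{center}}
In both schemes, on $\mathcal E$, the center is the projection onto $[a,b]$ of some $Z_{(N+\check K)}$. We claim that $\PP(|\check K|\ge k,\ \mathcal E)\le C(S/k)^\theta$ for $k>0$. For Scheme 1, $\check K=K$ and this is (M2).

For Scheme 2, the integer $m$ lies within $2$ of $(\alpha_0+\beta_0)/2$. By a union bound we may treat it as fixed. Given the design, the $X_i$ are then independent and bounded, with mean $x_-$ for $i\le N$ and $x_+$ for $i>N$. Moreover
\[x_+-x_-\ge\delta\,\EE[1+(|\epsilon|+3)^2]^{-1}\ge c\delta .\]
For a balanced design, $\bar X\in[x_-+c\delta,x_+-c\delta]$ except with probability $C/(n\delta^2)$. Suppose this holds and $\check K\ne0$. The average of the $X_i$ between the splits $N$ and $N+\check K$ then differs from its expectation by at least $c\delta$. So (M2) proves the claim, since only $k\le n$ matters.

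Let $x\le\kappa$. If $|\check\zeta_n-\zeta_0|>x$, then either $|\check K|\ge\kappa nx/2$, or one of the two intervals of length $x$ next to $\zeta_0$ contains fewer than $\kappa nx/2$ design points. The latter has probability at most $Ce^{-cnx}\le C(S/(nx))^\theta$. The case $\kappa<x\le b-a$ follows by monotonicity. \done

\subsection{Proof of Proposition \ref{upper}}
We may assume $\omega_n\le1$. Put $w:=\kappa/2$ and $s':=\min\{s,\theta/(1+\theta)\}$. In both schemes $(S/n)^{\theta/(1+\theta)}\le\omega_n$. Since $s'<\theta$, Lemma \ref{center} gives
\begin{equation}\label{phase}
\PP(|\check\zeta_n-\zeta_0|>w)\le C\omega_n,\qquad\EE[|\check\zeta_n-\zeta_0|^{s'};\mathcal E]\le C[(S/n)^s+\omega_n].
\end{equation}

\noindent{\bf The density estimate.}
On $[a,b]$ the bias of $\tilde f_n$ is at most $Ch^s$. For $X:=\tilde f_n-\EE\tilde f_n$ and an interval $I$ of length $h$, we have $\sup_I|X|\le h^{-1}\int_I|X|+\int_I|X'|$. Since $(nh)^{-1/2}=h^s$, Rosenthal's inequality gives, for each $m\ge2$,
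\begin{equation}\label{cell}
\EE\sup_{I\cap[a,b]}|\tilde f_n-f|^m\le C_mh^{sm}.
\end{equation}
For $z\in[a,b]$ let
\[\Xi(z):=\sup_{x\in[a,b]}\big\{|\tilde f_n(x)-f(x)|-|x-z|^{s'}\big\}.\]
Split the supremum according to $jh\le|x-z|<(j+1)h$, and use (\ref{cell}) with $s'(m-1)>1$. This yields
\[
\EE\,\Xi(z)\le Ch^s+C\sum_{j\ge1}h^{sm}(jh)^{-s'(m-1)}\le Ch^s .
\]
By (\ref{cell}) and Chebyshev's inequality, the following holds except with probability $C/n$: $\tilde f_n\ge\kappa/2$ on $[a,b]$, and its integrals over $(-\infty,a)$ and $(b,\infty)$ are at least $\kappa/2$. Let $\mathcal E'$ be the intersection of this event with $\mathcal E$ and $\{|\check\zeta_n-\zeta_0|\le w\}$. Its complement has probability at most $C\omega_n$.

\medskip\noindent{\bf Comparison of the two laws.}
On $\mathcal E'$ the bootstrap model satisfies the hypotheses of Proposition \ref{couple}, with $r=p_0$ and $\sigma=\hat\sigma$. Apply that proposition to both models. By (\ref{two}), replace the maximizer of the bootstrap walk by a copy of $K$ independent of the bootstrap design.

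The resulting approximations to the laws of $\hat\zeta_n-\zeta_0$ and $\zeta_n^*-\check\zeta_n$ have densities $f_1\Phi(\Lambda_1)$ and $f_2\Phi(\Lambda_2)$ on $[-w,w]$. Here $f_1(t)=f(\zeta_0+t)$ and $f_2(t)=\tilde f_n(\check\zeta_n+t)$. By (\ref{phase}) for Scheme 1, $H_n$ gives mass at most $C\omega_n$ to the complement of $[-nw,nw]$. Since $\tv(\hat H_n,H_n)=\sup_B[H_n(B)-\hat H_n(B)]$, Lemma \ref{design} shows that, on $\mathcal E'$,
\[
\tv(\hat H_n,H_n)\le C\big[\omega_n+\eta(\hat G_n)+\sqrt T(|\hat\mu-\mu|+\hat\sigma)\big]+2\int_{-w}^w|f_1-f_2|(t)\,\Phi(\kappa t)\,dt .
\]
We have $|f_1-f_2|(t)\le\Xi(\zeta_0+t)+C|\check\zeta_n-\zeta_0|^{s'}$. The weight $\Phi(\kappa t)$ is deterministic and has integral at most $1/\kappa$. Taking expectations and using Lemma \ref{resid} and (\ref{phase}), we obtain
\[
\EE\,\tv(\hat H_n,H_n)\le C\big[h^s+(S/n)^s+\ell\omega_n\big].
\]
This is the bound for Scheme 2 and the general bound for Scheme 1. They coincide if $p\ge2$.

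Finally let $p<2$ and $s\ge(p-1)/2$, that is, $2s/(2s+1)\ge1/q$. If $T/n\le h$, then $(T/n)^s\le h^s$. If $s\ge1/2$, then $(T/n)^s\le\sqrt{T/n}\le\omega_n$. In the remaining case,
\[(T/n)^s\le\sqrt{T/n}\,h^{s-1/2}=\sqrt T\,n^{-2s/(2s+1)}\le\omega_n .\]
So the extra term for Scheme 1 is absorbed. \done

\end{document}
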